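\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\hper}{\mathsf{hper}}
\newcommand{\vper}{\mathsf{vper}}
\newcommand{\wid}{\mathsf{width}}
\newcommand{\hei}{\mathsf{height}}
\newcommand{\cols}{\mathsf{cols}}
\newcommand{\rows}{\mathsf{rows}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\title{Counting 2D-runs by sliding a quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In two-dimensional strings, the roles of runs and squares are played by \emph{2D-runs} and \emph{quartics}. Charalampopoulos, Radoszewski, Rytter, Wale\'n and Zuba (\emph{ESA}, 2020) proved that an $n\times n$ array has $\cO(n^2\log^2 n)$ 2D-runs. We give a short, self-contained proof. Every 2D-run contains an occurrence of a primitively rooted quartic from which it can be recovered, by sliding the occurrence down and then extending sideways. There are at most $4n^2\log^2 n$ such occurrences. The same count gives their bound on distinct quartics in a few lines.

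Combining the injection with a standard property of Lyndon words, we then lower the bound for 2D-runs to $40n^2\log n$. This matches the $\Omega(n^2\log n)$ construction of Gawrychowski, Ghazawi and Landau (\emph{SPIRE}, 2021) and answers a question of Charalampopoulos, Gawrychowski and Ghazawi (\emph{ICALP}, 2024).
\end{abstract}

\section{Introduction}

The periodic structure of a string is described by its runs, that is, its maximal periodic fragments. Kolpakov and Kucherov~\cite{KK} proved that a string of length $n$ has $\cO(n)$ runs, and Bannai et al.~\cite{Runs} used Lyndon words to show that it has fewer than $n$. A bound of $\cO(n\log n)$ is much easier. Each run begins with a primitively rooted square, this occurrence determines the run, and only $\cO(\log n)$ such squares start at any position, by the Three Squares Lemma of Crochemore and Rytter~\cite{CR}.

Both notions have counterparts in arrays. A \emph{quartic} consists of four copies of one block, arranged in two rows and two columns. Apostolico and Brimkov~\cite{AB} showed that the largest possible number of occurrences of primitively rooted quartics in an $n\times n$ array is $\Theta(n^2\log^2 n)$. A \emph{2D-run} is a subarray that is periodic in both directions and is maximal for its two periods. Amir et al.~\cite{ALMS} defined 2D-runs and bounded their number by $\cO(n^3)$.

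Charalampopoulos et al.~\cite{CRRWZ} improved this to $\cO(n^2\log^2 n)$. They pointed out an obstacle to the easy argument above: one occurrence of a quartic may lie in $\Theta(n^2)$ different 2D-runs. Their proof therefore takes another route. It attaches each 2D-run to a corner of a ``horizontal run'' by a lemma from~\cite{ALMS}, bounds the possible widths by a weighted sum over one-dimensional runs, and bounds the possible vertical periods by a case analysis based on the Three Squares Lemma and the Periodicity Lemma~\cite{FW}. By a separate argument, they obtained the same bound for the number of distinct quartics.

Gawrychowski, Ghazawi and Landau~\cite{GGL} gave lower bounds of $\Omega(n^2\log n)$ for both quantities. Charalampopoulos, Gawrychowski and Ghazawi~\cite{CGG} matched the one for distinct quartics and left the case of 2D-runs as an open problem. We know of no later improvement or simplification of the upper bound for 2D-runs.

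\paragraph{Our Results:}
\begin{itemize}
\item The easy argument does work in two dimensions, provided that the quartic is chosen suitably. We map 2D-runs injectively to occurrences of primitively rooted quartics and count the latter. This is the whole proof of the $\cO(n^2\log^2 n)$ bound. It needs no horizontal runs, no sum over one-dimensional runs and no Periodicity Lemma {\bf (Section~\ref{sec:runs})}.
\item The number of distinct quartics is also at most the number of these occurrences. This gives the second bound of~\cite{CRRWZ} without their division into thin and thick quartics {\bf (Section~\ref{sec:quartics})}.
\item With one more lemma, the injection yields the optimal $\cO(n^2\log n)$ bound for 2D-runs. The two proofs above do not depend on this part {\bf (Section~\ref{sec:optimal})}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\paragraph{1D-Strings.}
Logarithms are binary, and $[a,b]$ stands for an interval of integers. We write $S[i\dd j]$ for the fragment $S[i]\cdots S[j]$ of a string $S$. An integer $p\ge1$ is a \emph{period} of $S$ if any two letters of $S$ at distance $p$ are equal, and $\per(S)$ is the least period. A nonempty string is \emph{primitive} if it is not a power of a shorter one. The \emph{square} $U^2=UU$ is \emph{primitively rooted} if its root $U$ is primitive.

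\emph{Rotating} $U$ by $d$ moves its first $d$ letters to the end. If this leaves $U$ unchanged, then so does rotating by $\gcd(d,|U|)$. Hence a primitive string $U$ has $|U|$ different rotations.

We use the following weak form of the Three Squares Lemma, and include a proof to keep the paper self-contained.

\begin{lemma}[cf.~\cite{CR}]\label{lem:three}
For every $t\ge1$, a string has at most two prefixes that are primitively rooted squares with root length in $[t,2t]$.
\end{lemma}
\begin{proof}
Suppose that $U^2,V^2,W^2$ are three such prefixes, with $|U|=p$, $|V|=p+d$ and $|W|=p+d+e$. Here $d,e\ge1$ and $d+e\le p$. The string $U$ occurs at positions $|U|+1$ and $|V|+1$, so it has period $d$. The string $V$ occurs at positions $|V|+1$ and $|W|+1$, so it has period $e$. Both are prefixes of $X=U^2$, and thus
\[
X[y]=X[y+d]\ \text{ for } y\in[1,p-d],\qquad X[y]=X[y+e]\ \text{ for } y\in[1,p+d-e].
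\]
If $e\le d$, then rotating by $e$ fixes $U$. If $e>d$, then $X[y]=X[y-e]=X[y-e+d]=X[y+d]$ for $y\in[p-d+1,p]$, so rotating by $d$ fixes $U$. In both cases $U$ is not primitive.
\end{proof}

\paragraph{2D-Strings.}
Throughout, $A$ is an $n\times n$ array over an arbitrary alphabet, with rows numbered from the top. Its subarray on rows $[i,i']$ and columns $[j,j']$ is $A[i\dd i',j\dd j']$. For an array $B$, let $\cols(B)$ be the string whose letters are the columns of $B$, and define $\rows(B)$ likewise. The periods of these two strings are the \emph{horizontal} and the \emph{vertical} periods of $B$. The least ones are $\hper(B)$ and $\vper(B)$.

We write $W^{\alpha,\beta}$ for the array tiled by $\alpha$ rows of $\beta$ copies of $W$. An array is \emph{primitive} if it is not tiled in this way by a smaller one. A \emph{quartic} is an array $W^{2,2}$, and it is \emph{primitively rooted} if $W$ is primitive. Let $\Q(A)$ be the set of all occurrences of primitively rooted quartics in $A$. An occurrence is specified by its position and dimensions.

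A subarray $R$ of $A$ is a \emph{2D-run} if $\wid(R)\ge2\,\hper(R)$, $\hei(R)\ge2\,\vper(R)$, and every extension of $R$ by one adjacent row or column of $A$ changes $\hper$ or $\vper$. As in~\cite{ALMS,CRRWZ}, 2D-runs at different positions are counted separately.

\begin{observation}\label{obs:strip}
Let $B$ have vertical period $q$, and let $B'$ consist of at least $q$ consecutive rows of $B$. Every row of $B$ occurs in $B'$, so $\cols(B)$ and $\cols(B')$ are equal up to a renaming of letters. The same holds with rows and columns exchanged.
\end{observation}

\begin{observation}\label{obs:max}
Let $R$ be a 2D-run with $\hper(R)=p$ and $\vper(R)=q$.
\begin{itemize}
\item[(a)] No extension of $R$ by one row or column has both horizontal period $p$ and vertical period $q$.
\item[(b)] $R$ is determined by its range of rows, the value $p$, and any range of $p$ of its columns.
\end{itemize}
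\end{observation}
\begin{proof}
Part (a) holds because extending an array cannot decrease its least periods. For (b), extend the given $p$ columns to the left and to the right, within the given rows, as long as $p$ remains a horizontal period. This covers $R$. It goes no further, since the next column would be a copy of a column of $R$ and so would have period $q$, contrary to (a).
\end{proof}

\section{Simple Upper Bound for 2D-Runs}\label{sec:runs}

We adapt the folklore way of counting maximal all-ones rectangles in a binary matrix, in which a rectangle is charged to the top cell of a column that blocks its extension downwards.

\begin{lemma}\label{lem:witness}
Every 2D-run $R$ can be assigned a \emph{witness} in $\Q(A)$ so that different 2D-runs have different witnesses. The witness is a $2\,\vper(R)\times2\,\hper(R)$ subarray of $R$ that starts in the top row of $R$.
\end{lemma}
\begin{proof}
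Let $R$ occupy rows $[i,i']$, and let $p=\hper(R)$ and $q=\vper(R)$. Call any $2q\times2p$ subarray of $A$ a \emph{window}. Every window inside $R$ is a quartic $W^{2,2}$. Moreover, $W$ is primitive: $R$ is part of a tiling by $W$, so a smaller tile would give $R$ a smaller horizontal or vertical period.

If $i'=n$, let $j$ be the first column of $R$. Otherwise, extend $R$ by row $i'+1$. By Observation~\ref{obs:max}(a), the extension has two different letters at horizontal distance $p$ in one row or at vertical distance $q$ in one column. Take a window inside the extension that contains both, and let $j$ be its first column. This window is not a quartic, so its bottom row is $i'+1$.

The witness of $R$ is the window with top-left cell $(i,j)$; see Figure~\ref{fig:slide}. Its dimensions give $p$ and $q$. Slide it down one row at a time, as long as it stays in $A$ and is a quartic. By the choice of $j$, it stops exactly when its bottom row is $i'$. So the witness determines the rows of $R$, and then $R$ itself by Observation~\ref{obs:max}(b).
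\end{proof}

\begin{figure}[htpb]
\centering
\begin{tikzpicture}[scale=0.36]
\fill[black!7] (0,0) rectangle (15,10);
\fill[blue!18] (6,6) rectangle (12,10);
\draw[thick] (0,0) rectangle (15,10);
\draw[dotted] (0,-1) rectangle (15,0);
\draw[thick,blue] (6,6) rectangle (12,10);
\draw[blue] (9,6) -- (9,10) (6,8) -- (12,8);
\foreach \x in {7.5,10.5}{\foreach \y in {7,9}{\node at (\x,\y) {$W$};}}
\draw[thick,dashed,red] (6,-1) rectangle (12,3);
\node at (10.5,-0.5) {\small $b$};
\node at (10.5,1.5) {\small $a$};
\draw[thick,->] (9,5.6) -- (9,3.4);
\node at (2.5,5) {$R$};
\node[left] at (0,9.5) {\small $i$};
\node[left] at (0,0.6) {\small $i'$};
\node[above] at (6.5,10) {\small $j$};
\end{tikzpicture}
\caption{The dashed window contains a mismatch that prevents $R$ from growing downwards. The witness lies in the same columns, at the top of $R$.}
\label{fig:slide}
\end{figure}

It remains to count the possible witnesses. Up to the constant, the next bound is due to Apostolico and Brimkov~\cite{AB}. The argument with two widths and two heights appears in~\cite{CGG}.

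\begin{lemma}\label{lem:count}
$|\Q(A)|\le4n^2\log^2n$.
\end{lemma}
\begin{proof}
Fix a cell $(i,j)$ and powers of two $s,t$ with $1\le s,t\le n/2$. There are at most $n^2\log^2n$ such choices. Consider the occurrences of $W^{2,2}$ with top-left cell $(i,j)$, where $W$ is a primitive $q\times p$ array with $s\le q<2s$ and $t\le p<2t$. It suffices to show that there are at most four of them.

The string $S=\cols(A[i\dd i+2s-1,j\dd n])$ does not depend on $W$. As $q<2s\le2q$, Observation~\ref{obs:strip} shows that $S[1\dd2p]$ is $\cols(W)^2$ up to renaming. The string $\cols(W)$ is primitive because $W$ is. By Lemma~\ref{lem:three}, $p$ takes at most two values, and by symmetry so does $q$.
\end{proof}

Lemmas~\ref{lem:witness} and~\ref{lem:count} together give the main theorem of~\cite{CRRWZ}, with an explicit constant.

\begin{theorem}\label{thm:main}
An $n\times n$ array has at most $4n^2\log^2n$ 2D-runs.
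\end{theorem}

\section{Simple Upper Bound for Distinct Quartics}\label{sec:quartics}

Here quartics need not be primitively rooted, and equal arrays are counted once. We count row by row, as was done for thick quartics in~\cite{CRRWZ}. Applied directly to $\Q(A)$, this idea handles all quartics at once.

\begin{theorem}\label{thm:quartics}
The number of distinct quartics in $A$ is at most $|\Q(A)|$, and hence at most $4n^2\log^2n$.
\end{theorem}
\begin{proof}
Every quartic equals $W^{2\alpha,2\beta}$ for some primitive $W$ and $\alpha,\beta\ge1$. Fix $W$ and mark the top-left cells of all occurrences of $W^{2,2}$. Let $c_1\ge\dots\ge c_n$ be the numbers of marks in the rows of $A$, in sorted order. If $W^{2\alpha,2\beta}$ occurs, then $2\alpha-1\ge\alpha$ rows have at least $2\beta-1\ge\beta$ marks each, so $\beta\le c_\alpha$. The number of such pairs $(\alpha,\beta)$ is therefore at most $c_1+\dots+c_n$, which is the number of occurrences of $W^{2,2}$. Now sum over $W$ and apply Lemma~\ref{lem:count}.
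\end{proof}

\section{Optimal Upper Bound for 2D-Runs}\label{sec:optimal}

The order of the bound in Lemma~\ref{lem:count} cannot be improved~\cite{AB}. To save a logarithm, we count only those occurrences that are witnesses. This takes two more facts about strings.

\begin{observation}\label{obs:frag}
If $\per(F)=p$, then every fragment of $F$ of length at least $2p$ has least period $p$ and begins with a primitively rooted square of length $2p$.
\end{observation}
\begin{proof}
The fragment begins with $U^2$, where $|U|=p$. Since $F$ is a fragment of a power of $U$ and $\per(F)=p$, the string $U$ is primitive. If the fragment had a period $d<p$, rotating by $d$ would fix $U$.
\end{proof}

For a string $S$, let $S_y=S[y\dd|S|]\#$, where $\#$ is a new letter. Fix a total order on the letters, including $\#$. This order and its reverse induce \emph{two lexicographic orders}. No $S_y$ is a prefix of another, so they rank these suffixes in opposite ways.

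The next lemma is a form of the Lyndon root argument of Bannai et al.~\cite{Runs}. That argument was applied to occurrences of squares by Bannai, Mieno and Nakashima~\cite{BMN}.

\begin{lemma}[cf.~\cite{Runs,BMN}]\label{lem:lyndon}
Let a primitively rooted square of length $2p$ start at position $j$ of $S$. For one of the two orders $\prec$ and some $x\in[j,j+p-1]$,
\[
S_x=\min\{S_y : y\in[j,x+p-1]\}\qquad\text{and}\qquad S_{x+p}\prec S_x .
\]
In particular, $x$ and $\prec$ determine $p$, as the distance from $x$ to the next position with a smaller suffix.
\end{lemma}
\begin{proof}
Choose the order in which $S_{j+p}\prec S_j$, and let $S_x$ be the least of $S_j,\dots,S_{j+p-1}$. The suffixes $S_{j+p}$ and $S_j$ share their first $x-j$ letters. Deleting these letters gives $S_{x+p}\prec S_x$.

The suffixes $S_j,\dots,S_{j+p-1}$ begin with the $p$ different rotations of the root, so $L=S[x\dd x+p-1]$ is the least rotation. Let $x<y<x+p$ and $Z=S[y\dd x+p-1]$. Write $L=YZ=Z'Y'$ with $|Z'|=|Z|$. From $ZY\succ L=Z'Y'$ we get $Z\succeq Z'$. Equality would give $Y'\prec Y$, and then the rotation $Y'Z'$ would be smaller than $YZ=L$. Hence $Z\succ Z'$, and so $S_y\succ S_x$.
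\end{proof}

Consider a 2D-run of height about $h$ whose witness starts in column $j$. If $x$ is close to $j$, we can recover it from $j$ by taking the minimum over a short interval, as in winnowing~\cite{SWA}. Otherwise $x$ is a local minimum on the scale of $h$. There are only $\cO(n/h)$ of those, so we can afford to specify the height of the 2D-run explicitly.

\begin{theorem}\label{thm:optimal}
An $n\times n$ array has at most $40n^2\log n$ 2D-runs.
\end{theorem}
\begin{proof}
By transposition, it suffices to prove the bound $20n^2\log n$ for 2D-runs whose width is at least their height. Fix a row $i$ and a power of two $h$ with $2\le h\le n-i+1$. There are at most $n\log n$ such choices. Let $\F$ be the family of 2D-runs with top row $i$, height in $[h,2h-1]$ and width at least $h$. We show that $|\F|\le20n$.

For $R\in\F$, write $p=\hper(R)$ and $q=\vper(R)$, and let $(i,j)$ be the top-left cell of the witness of $R$. Note that $q<h$.

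\begin{claim}\label{cl:three}
At most three members of $\F$ have the same pair $(j,p)$.
\end{claim}
\begin{proof}
Let $T=\rows(A[i\dd n,j\dd j+2p-1])$. By Observation~\ref{obs:strip}, the prefix of $T$ of length $\hei(R)\ge h$ has least period $q$. We apply Observation~\ref{obs:frag} to this prefix. If $q\le h/2$, then $q=\per(T[1\dd h])$. Otherwise $T[1\dd2q]$ is a primitively rooted square with $q\in[h/2,h]$, and Lemma~\ref{lem:three} allows two values of $q$. Finally, $(i,j,p,q)$ specifies the witness, which determines $R$ by Lemma~\ref{lem:witness}.
\end{proof}

Let $S=\cols(A[i\dd i+h-1,1\dd n])$ and $d=\lceil h/4\rceil$. For $R\in\F$, let $F$ be the fragment of $S$ spanned by the columns of $R$. It has length at least $h$ and covers the positions $[j,j+2p-1]$. By Observation~\ref{obs:strip}, $\per(F)=p$. Thus $S[j\dd j+2p-1]$ is a primitively rooted square by Observation~\ref{obs:frag}. Let $x$ and $\prec$ be given by Lemma~\ref{lem:lyndon} for this square. We split $\F$ into three parts.

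\begin{enumerate}
\item \emph{$p<d$.} Then $2p<h/2$. The fragment $F$ contains $S[j-h/2\dd j-1]$ or $S[j\dd j+h/2-1]$. By Observation~\ref{obs:frag}, $p$ is the least period of one of these two strings. So at most $2n$ pairs $(j,p)$ arise, and Claim~\ref{cl:three} bounds this part by $6n$.

\item \emph{$p\ge d$ and $x<j+d$.} Then $S_x$ is the least of $S_j,\dots,S_{j+d-1}$. Hence $j$ and the order determine $x$, and therefore $p$. Again at most $2n$ pairs $(j,p)$ arise, and this part has at most $6n$ members.

\item \emph{$p\ge d$ and $x\ge j+d$.} Then $S_x$ is the least of $S_{x-d},\dots,S_{x+d-1}$. For a fixed order, positions with this property lie in $[d+1,n]$ and are at least $d$ apart, so there are at most $n/d$ of them. The position $x$ and the order determine $p$, and the columns $[x,x+p-1]$ belong to $R$. By Observation~\ref{obs:max}(b), it remains to choose one of the $h$ possible heights. This part has at most $2\cdot(n/d)\cdot h\le8n$ members.
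\end{enumerate}
Altogether, $|\F|\le6n+6n+8n=20n$.
\end{proof}

Gawrychowski et al.~\cite[Theorem~1.3]{GGL} constructed an infinite family of binary $n\times n$ arrays with $\Omega(n^2\log n)$ 2D-runs. The algorithm of Amir et al.~\cite{ALMS} lists all 2D-runs in $\cO(n^2\log n+\rho)$ time, where $\rho$ is their number. Theorem~\ref{thm:optimal} thus has the following consequence.

\begin{corollary}
The maximum number of 2D-runs in an $n\times n$ array is $\Theta(n^2\log n)$. The algorithm of~\cite{ALMS} lists them in $\cO(n^2\log n)$ time.
\end{corollary}

\section{Final Remarks}

Both the number of 2D-runs and the number of distinct quartics are at most the number of occurrences of primitively rooted quartics. None of our proofs depends on the array being square. For an $m\times n$ array, the bound in Theorems~\ref{thm:main} and~\ref{thm:quartics} becomes $4mn\log m\log n$, and the bound in Theorem~\ref{thm:optimal} becomes $40mn\log\min(m,n)$.

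We leave two questions open:
\begin{itemize}
\item Theorem~\ref{thm:quartics} is weaker by a logarithmic factor than the optimal bound of~\cite{CGG}, whose proof uses the Marcus--Tardos theorem. Can the method of Section~\ref{sec:optimal} give that bound as well?
\item What is the maximum number of runs in arrays of dimension three or more?
\end{itemize}

\end{document}
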